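# A short proof of the right-angled presentation for hard squares in a rectangle of height two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alvarado-Garduño, González and Kahle proved that the fundamental group of the space of $n$ unlabelled hard unit squares in a $p\times2$ rectangle is presented by the commutation relations of the braid group, provided $n\le p$ or $n\le 2p-5$. We prove this by one induction that removes the leftmost squares. The proof uses no discrete Morse theory and no manipulation of presentations. It also covers $n=2p-4$, and the resulting range is optimal.

## 1. Introduction

Let $X(n,p)=\mathrm{UC}(n,p\times 2)$ be the space of $n$ unlabelled axis-parallel unit squares with disjoint interiors in $[0,p]\times[0,2]$, where $p$ is an integer. Put $B_n(p\times2)=\pi_1X(n,p)$ and
$$A_n=\langle\, \sigma_1,\dots,\sigma_{n-1}\mid \sigma_i\sigma_j=\sigma_j\sigma_i\text{ for }|i-j|>1\,\rangle .$$

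### Previous results

Alvarado-Garduño, González and Kahle [AGK, Theorem 1.5] proved that $B_n(p\times2)\cong A_n$ if $n\le p$ or $n\le 2p-5$. To my knowledge theirs is the only proof in the literature. It treats the two ranges separately.

- For $n\le p$, it passes to disks in an infinite strip and uses the cell model of [AKM].
- For $p\le n\le 2p-5$, it uses the cube complex of [ABKMS] and the gradient field of Farley and Sabalka [FS] to obtain a presentation with a five-parameter family of relations. It then selects a subfamily found by computer, changes basis, and checks case by case that the other relations follow [AGK, §§5–7].

They also found $B_6(5\times2)\cong A_6$, but their calculations suggested that this was exceptional among the cases $n=2p-4$ [AGK, Examples 1.6].

More recently, Pham, Wawrykow and Zweiback [PWZ] used two spectral sequences to show that $H_1X(n,p)\cong\mathbb Z^{n-1}$ for $1\le n\le 2p-2$.

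### What is new

The main contribution is a short, self-contained proof of the following theorem, which contains [AGK, Theorem 1.5].

**Theorem A.** *Let $n\ge2$. If $n\le p$ or $n\le 2p-4$, then $B_n(p\times2)\cong A_n$.*

The induction is easiest for a stronger statement. Let
$$S_n=\{(t_1,\dots,t_{n-1})\in(\mathbb R/\mathbb Z)^{n-1}:\text{ no two consecutive coordinates are both nonzero}\},$$
where $S_0$ and $S_1$ are points. This subcomplex of the torus is the Salvetti complex of $A_n$. Its $2$-skeleton has one vertex, one loop for each $i$, and one commutator square for each pair with $|i-j|>1$. Hence $\pi_1S_n=A_n$.

For $c\ge 0$, a map is *$c$-connected* if it is onto on $\pi_0$ and, at every basepoint, bijective on $\pi_k$ for $k<c$ and onto on $\pi_c$. Every map is $(-1)$-connected. Formula (3) below defines a map $\Theta_{n,p}\colon X(n,p)\to S_n$.

**Theorem B.** *Let $n,c\ge0$. If $n\le p$ or $n\le 2p-2c$, then $\Theta_{n,p}$ is $c$-connected.*

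Theorem A follows by taking $c=2$. Sections 2–4 prove Theorem B using only textbook homotopy theory.

Section 5 is not needed for Theorem A. It shows that the range in Theorem A is optimal and that $X(n,p)$ is not aspherical for $p<n\le 2p-4$. The latter gives a negative answer to the question in [AGK, Remark 1.1].

### Sources of ideas

Cutting a configuration space where two abscissas agree goes back to Fox and Neuwirth [FN]. Recording crossings in a right-angled Artin group is in the spirit of Crisp and Wiest [CW]. Distinguishing the outermost squares and sliding them is used for homology in [GKW] and [PWZ]. In particular, [PWZ] reduces its computation of $H_1$ to $X(n-2,p-1)$ and $X(n-2,p-2)$, the same two spaces that appear in Step 3 below.

## 2. The map

We record a square by its lower left corner $z=(x,y)\in[0,p-1]\times[0,1]$. Two squares have disjoint interiors exactly when
$$|x-x'|\ge1\quad\text{or}\quad\{y,y'\}=\{0,1\}.\tag{1}$$
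By convention, $X(0,p)$ is a point for $p\ge0$, and $X(n,p)$ is empty for $p<0$.

List the squares of a configuration so that $x_1\le\dots\le x_n$. Three squares cannot pairwise satisfy the second alternative in (1), so
$$x_{i+2}-x_i\ge1.\tag{2}$$
Define
$$t_i=(y_{i+1}-y_i)\cdot\max\{0,\ \tfrac12-(x_{i+1}-x_i)\}\in[-\tfrac12,\tfrac12],\qquad \Theta_{n,p}=(t_1,\dots,t_{n-1})\bmod 1.\tag{3}$$
By (2), no two consecutive $t_i$ are both nonzero.

The listing is unique up to swapping $z_i$ and $z_{i+1}$ when $x_i=x_{i+1}$. Such a swap exchanges the values $t_i=\pm\frac12$, while $t_{i-1}$ and $t_{i+1}$ remain $0$ by (2). Since $X(n,p)$ is a quotient of the compact space of listed configurations, $\Theta_{n,p}$ is a well-defined continuous map to $S_n$. It is unchanged when a configuration is translated horizontally.

## 3. A standard gluing lemma

Given maps $a,b\colon W\to K$ of CW complexes, let $T(K,W)$ be the space obtained from $K$ by attaching the cylinder $W\times[0,1]$, along $a$ at one end and $b$ at the other. Given also $a',b'\colon W'\to K'$, any maps $f\colon K\to K'$ and $g\colon W\to W'$ with $fa=a'g$ and $fb=b'g$ induce a map $T(K,W)\to T(K',W')$.

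We use two standard consequences of the gluing theorem for homotopy equivalences [B, 7.5.7].

* **(G1)** If $f$ and $g$ are homotopy equivalences, so is the induced map.
* **(G2)** If $a$ and $b$ embed $W$ as two disjoint subcomplexes, then collapsing the cylinder gives a homotopy equivalence $T(K,W)\to K/(a(w)\sim b(w))$.

The following lemma is also standard; it is a special case of [ER, Lemma 2.4]. We include the proof.

**Lemma.** *If $f$ is $c$-connected and $g$ is $(c-1)$-connected, then $T(K,W)\to T(K',W')$ is $c$-connected.*

*Proof.* By CW approximation, factor $f$ as $K\subset\hat K\xrightarrow{\simeq}K'$ and $g$ as $W\subset\hat W\xrightarrow{\simeq}W'$, where the new cells of $\hat K$ have dimension $>c$ and those of $\hat W$ have dimension $>c-1$. By (G1), the induced map factors as
$$T(K,W)\subset T(\hat K,W)\xrightarrow{\simeq}T(K',W)\subset T(K',\hat W)\xrightarrow{\simeq}T(K',W').$$
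The first inclusion attaches the new cells of $\hat K$. The second attaches a cell $e\times(0,1)$ for each new cell $e$ of $\hat W$. All these cells have dimension $>c$. ∎

## 4. Proof of Theorem B

We use induction on $n$, for all $p$ and $c$ at once. If $n\le1$, the hypothesis makes $X(n,p)$ a nonempty convex set, and $S_n$ is a point.

Let $n\ge2$, so that $p\ge1$. If $n\le p$, then $n-2\le p-2$. If $n\le 2p-2c$, then
$$n-2\le 2(p-1)-2c=2(p-2)-2(c-1).$$
In either case the induction hypothesis gives:
$$\Theta_{n-2,p-1}\text{ is $c$-connected};\qquad \Theta_{n-2,p-2}\text{ and }\Theta_{n-3,p-2}\text{ are $(c-1)$-connected}.\tag{4}$$
When $n=2$, omit $\Theta_{n-3,p-2}$ here, and omit $t_2$, $W_2$ and $W_2'$ below.

### Step 1. Cut both spaces along two walls

For $i=1,2$, define the walls
$$W_i=\{x_i=x_{i+1}\}\subset X(n,p),\qquad W_i'=\{t_i=\tfrac12\}\subset S_n.$$
The two walls are disjoint in $X(n,p)$ by (2), and in $S_n$ by definition. Put $W=W_1\sqcup W_2$ and $W'=W_1'\sqcup W_2'$. Then $\Theta_{n,p}$ restricts to a map $g\colon W\to W'$.

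Let $K$ be the space of configurations together with a choice of first and second square from the left. Thus a point of $K$ is a configuration written as $(z_1,z_2,w)$, where $w$ is the unordered set of the other $n-2$ squares and
$$x_1\le x_2\le m.$$
Here $m=m(w)$ is the least abscissa in $w$, and $m=p$ if $w$ is empty. In both cases $m\ge x_1+1\ge1$.

A configuration outside $W$ has one lift to $K$. A configuration in $W$ has two: the lift $a$ lists the lower of the two tied squares first, and the lift $b$ lists the upper one first. Thus $X(n,p)=K/(a\sim b)$.

Define $K'$ like $S_n$, but with $t_1,t_2$ in the interval $[-\frac12,\frac12]$ instead of $\mathbb R/\mathbb Z$. Then $S_n=K'/(a'\sim b')$, where $a'$ and $b'$ lift $W_i'$ to $t_i=\frac12$ and $t_i=-\frac12$ respectively. Formula (3) defines a lift $f\colon K\to K'$ of $\Theta_{n,p}$, with $fa=a'g$ and $fb=b'g$.

These spaces are finite CW complexes, and the lifted walls are disjoint subcomplexes. This is clear for $K'$. For $K$, subdivide the box $([0,p-1]\times[0,1])^n$ by the hyperplanes $x_i-x_j\in\{0,\pm1\}$. The labelled versions of $K$ and of its walls are subcomplexes, and relabelling permutes their cells freely.

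By (G2) and the Lemma, it now suffices to show that **$g$ is $(c-1)$-connected and $f$ is $c$-connected**.

### Step 2. The map $g$ is $(c-1)$-connected

By (2), a stacked pair of squares is at horizontal distance at least $1$ from every other square. So the following motions create no overlaps.

* In $W_1$, slide the stacked pair left to $x=0$.
* In $W_2$, move $z_1$ straight to $(0,0)$, and then slide the stacked pair left to $x=1$.

They deformation retract $W_i$ onto a copy of $X(n-i-1,p-i)$, namely the configurations of the remaining squares in $[i,p]\times[0,2]$.

The wall $W_i'$ is a copy of $S_{n-i-1}$, with coordinates $t_{i+2},\dots,t_{n-1}$. On the retract of $W_i$, the map $g$ is $\Theta_{n-i-1,p-i}$. By (4), $g$ is $(c-1)$-connected.

### Step 3. The map $f$ is $c$-connected

Deform $K$ by two straight-line motions, keeping $w$ fixed.

**First move $z_1$ to $(0,1-y_2)$.**

* It does not overlap $w$, because $x_1\le m-1$ and $x_1$ does not increase.
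* It does not overlap $z_2$. If $x_2-x_1\ge1$, this inequality persists. Otherwise (1) gives $y_1=1-y_2\in\{0,1\}$, and the motion is horizontal.

**Then slide $z_2$ horizontally to $(m-1,y_2)$.**

* It does not overlap $w$. If $x_2\le m-1$, this inequality persists. Otherwise $z_2$ moves left, away from every square of $w$.
* It does not overlap $z_1$. If $y_2\in\{0,1\}$, then $\{y_1,y_2\}=\{0,1\}$. Otherwise (1) forces $1\le x_2\le m-1$, and $x_2$ does not decrease.

Both motions depend continuously on the configuration, stay in the rectangle, and preserve $x_1\le x_2\le m$. They deformation retract $K$ onto its subspace $D$ of points of the form
$$\big((0,1-y),\ (m-1,y),\ w\big).$$
By (1), such a triple lies in $K$ exactly when either $m\ge2$, or $m\ge1$ and $y\in\{0,1\}$. In the coordinates $(y,w)$, therefore,
$$D=\big(\{0,1\}\times Y_1\big)\cup\big([0,1]\times Y_2\big),\qquad Y_j=\{w:m(w)\ge j\}\cong X(n-2,p-j).\tag{5}$$

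Thus $D=T(\{0,1\}\times Y_1,\,Y_2)$. Likewise $[0,1]\times S_{n-2}=T(\{0,1\}\times S_{n-2},\,S_{n-2})$. By (4) and the Lemma, the map
$$D\to[0,1]\times S_{n-2},\qquad (y,w)\mapsto(y,\Theta(w)),$$
is $c$-connected. Hence so is $(y,w)\mapsto\Theta(w)$. This last map is the composite
$$D\hookrightarrow K\xrightarrow{\ f\ }K'\longrightarrow S_{n-2},$$
where the final arrow forgets $t_1$ and $t_2$. The first arrow is a homotopy equivalence. So is the final one, as one sees by scaling $t_1,t_2$ to $0$. Therefore $f$ is $c$-connected.

This proves Theorem B, and with it Theorem A. ∎

**Remark.** The maps $\Theta_{n,p}$ commute with the inclusions $X(n,p)\subset X(n,p+1)$. So in the range of Theorem A these inclusions induce isomorphisms on $\pi_1$. For $p\ge n$, start with the squares in $n$ separate columns. The half twist of the $i$th and $(i+1)$st squares is then sent once around the $i$th circle of $S_n$. The generators in Theorem A are therefore the usual braid generators.

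## 5. The range is optimal

This section uses one further standard fact: the Salvetti complex of a right-angled Artin group is aspherical (see [C]). Thus $S_n$ is a $K(A_n,1)$.

**Theorem C.** *Let $p<n\le 2p$ and $c=\lfloor(2p-n)/2\rfloor$.*

1. *If $n\ge 2p-3$, then $B_n(p\times2)$ is not isomorphic to $A_n$.*
2. *If $n\le 2p-4$, then $c\ge2$ and $\pi_cX(n,p)\ne0$. In particular, $X(n,p)$ is not aspherical.*

*Proof.* Let $\beta_k(n,p)$ and $s_k(n)$ be the $k$th rational Betti numbers of $X(n,p)$ and $S_n$. Terms involving $n-3$ are again omitted when $n=2$.

The cutting and the deformation retractions in Section 4 are valid for all $n\ge2$ and $p\ge1$. They show that, up to homotopy, $X(n,p)$ is obtained from $D$ by attaching a cylinder on $Y_1$ and a cylinder on $X(n-3,p-2)$. The retraction $K\to D$ is $(z_1,z_2,w)\mapsto(y_2,w)$, so the first cylinder joins the two copies of $Y_1$ in (5) by the identity.

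Collapse this cylinder. Up to homotopy, $X(n,p)$ is then obtained from $X(n-2,p-1)$ by attaching cylinders on $X(n-2,p-2)$ and $X(n-3,p-2)$. The exact sequence of the pair gives
$$\beta_k(n,p)\le\beta_k(n-2,p-1)+\beta_{k-1}(n-2,p-2)+\beta_{k-1}(n-3,p-2).\tag{6}$$
This also holds for $p\le0$, when the left side is zero.

The cellular boundary maps of $S_n$ vanish. So $s_k(n)$ counts the $k$-subsets of $\{1,\dots,n-1\}$ with no two consecutive elements. Such a subset contains neither $1$ nor $2$, or contains $1$, or contains $2$. Hence, for $n\ge2$,
$$s_k(n)=s_k(n-2)+s_{k-1}(n-2)+s_{k-1}(n-3).\tag{7}$$
For $n\le1$ the space $X(n,p)$ is empty or contractible. Induction on $n$ now gives $\beta_k(n,p)\le s_k(n)$ for all $n,p,k$. In particular, $X(n,p)$ is connected whenever it is nonempty.

We claim that the inequality is strict if $2p-n<2k\le n$. For $k=0$ this holds because $X(n,p)$ is empty when $n>2p$. For $k\ge1$, the triple $(n-2,p-2,k-1)$ satisfies the same condition. By induction on $k$, the middle term of (6) is then strictly smaller than that of (7), which proves the claim.

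Under the hypotheses of the theorem, $2p-n<2(c+1)\le 2p-n+2\le n$. Therefore
$$\beta_{c+1}(n,p)<s_{c+1}(n).\tag{8}$$

In case 1 we have $c+1\le2$. For a connected complex $X$, the map $H_k(X)\to H_k(\pi_1X)$ is onto for $k\le2$. So (8) shows that $B_n(p\times2)$ has a smaller $(c+1)$st Betti number than $A_n$.

In case 2, suppose that $\pi_cX(n,p)=0$. Since $\Theta_{n,p}$ is $c$-connected and $S_n$ is aspherical, $\Theta_{n,p}$ would be $(c+1)$-connected. It would then be onto on $H_{c+1}$, contradicting (8). ∎

Thus for $p<n\le 2p-4$, the inclusion $X(n,p)\subset X(n,n)$ is an isomorphism on fundamental groups but not a homotopy equivalence. The introduction of [GKW] quotes the result of [AGK] as a homotopy equivalence; in this range it should be read as a statement about $\pi_1$.
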